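\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\He}{\mathrm{He}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Zeros of shifted Hankel determinants]
{A Skolem--Mahler--Lech theorem for shifted Hankel determinants}
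\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hankel continued fraction of a power series tells which of its Hankel
determinants vanish, but it can seldom be found explicitly. We describe the
vanishing pattern of all the shifted Hankel determinants $H_n^{(k)}$ for two
large classes of sequences $(a_m)$. If the exponential generating function is
$Ge^{\Phi}$, where $G$ and $\Phi$ are algebraic in $z$, or algebraic in
$e^z$, and $\Phi'(0)\Phi''(0)\ne0$, then for each $k$ with $a_k\ne0$ only
finitely many $H_n^{(k)}$ vanish, and their number is bounded independently
of $k$. If the sequence is $P$-recursive and its recurrence passes a finite
test modulo one prime, then the zeros consist of full residue classes and a
bounded number of exceptions. The proportion of recurrences passing the test
tends to $1$ as their degree grows. The proofs rest on a $p$-adic
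Riemann--Hilbert problem in which $n$ and $k$ are analytic parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hankel determinants and continued fractions}

Let $\mathbf a=(a_m)_{m\ge0}$ be a sequence over a field of characteristic
zero, and let $F(x)=\sum a_mx^m$. For $n,k\ge0$, the Hankel determinant of
\emph{order} $n$ and \emph{shift} $k$ is
\[
H_n^{(k)}=\det(a_{k+i+j})_{0\le i,j<n},\qquad H_0^{(k)}=1 .
\]
The series $F$ has an infinite Jacobi continued fraction ($J$-fraction)
exactly when no $H_n^{(0)}$ is zero, and many closed evaluations come from
this expansion \cite{Kr}. Han's Hankel continued fraction ($H$-fraction)
\cite{Han} exists for every series. Its $j$-th level carries an exponent
$k_j\ge0$, and
\begin{equation}\label{eq:gaps}
H_n^{(0)}\ne0\iff n=k_0+\dots+k_{j-1}+j\ \text{ for some } j\ge0 .
\end{equation}
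The levels with $k_j=0$ are those of a $J$-fraction. The numbers $k_j+1$
are the degrees of the partial quotients of the Laurent series
$t^{-1}F(t^{-1})$. Han and Yang \cite{HY} have recently expressed the
determinants of shifts $1$, $2$ and $-1$, and their vanishing, in terms of
the same data.

\subsection{The vanishing problem}

These formulas require the $H$-fraction to be known. In the examples of
\cite{HY}, which are the Euler numbers, the convolution powers of the
Narayana polynomials and the $q$-metallic numbers, it is known, and its
exponents turn out to be periodic. For most sequences there is no formula
for the $H$-fraction, and no positive measure to keep the determinants away
from zero. One then wants a general theorem on the set of zeros, like the
Skolem--Mahler--Lech theorem for linear recurrences.

For quadratic series such theorems exist. Over a finite field their Hankel
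determinants are eventually periodic \cite{Han}. Over $\mathbb C$, Zannier
\cite[Theorem 1.1]{Za} proved that the degrees of the partial quotients of
$\sqrt{D(t)}$ are eventually periodic, and he asked whether this persists
for other algebraic functions. His proof uses the group law of a generalized
hyperelliptic Jacobian.

For solutions of linear differential equations, even the size of the gaps is
a difficult matter. The analogue of Roth's theorem, due to the Chudnovskys
\cite{CC} and Osgood \cite{Os}, says that the gap following the order $n$ is
$o(n)$. Bounded gaps are classical for solutions of Riccati equations. For
algebraic functions they are the subject of the Gonchar--Chudnovsky
conjecture, which Aptekarev and Yattselev \cite{AY} proved for branch points
in general position.

\subsection{Overview of the results}

We establish the following property, which concerns all the shifts at once.

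\begin{Definition}
The Hankel zeros of $\mathbf a$ are \emph{uniformly periodic modulo $N$} if
there is a constant $B$ such that the following holds for every $k\ge0$ and
every residue class modulo $N$: among the determinants $H_n^{(k)}$ with
$n\ge0$ in this class, either all vanish or at most $B$ vanish.
\end{Definition}

Our first class consists of sequences given by the exponential formula, that
is, by counting labelled structures as sets of components. These sequences
need not be $P$-recursive. Here $N=2$, and apart from one explicit exception
there are only boundedly many zeros (Theorem~\ref{th:exp}). Our second class
consists of $P$-recursive sequences, of any order, whose recurrence has a
``good prime'' (Theorem~\ref{th:rec}). Most recurrences of large degree have
one (Theorem~\ref{th:dens}). In both classes the exponents of the
$H$-fractions of all the shifts are eventually periodic and uniformly
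bounded (Corollary~\ref{cor:H}).

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the statements and reduces them to one
$p$-adic result, Theorem~\ref{th:gauss}. That result is proved in
Sections~\ref{sec:glue} and~\ref{sec:gauss}. Section~\ref{sec:lemmas}
provides tools for checking its hypothesis. They are applied to the two
classes in Sections~\ref{sec:exp} and~\ref{sec:rec}.
Section~\ref{sec:rem} discusses the origin and the limits of the method.

\section{Main results}\label{sec:main}

\subsection{The exponential formula}

Call a power series \emph{almost integral} if its coefficients lie in a
finitely generated ring. Every series with integer coefficients is almost
integral. By Eisenstein's theorem, so is every algebraic series.

\begin{Theorem}\label{th:exp}
Let $y=z$, or $y=e^{\theta z}-1$ with $\theta\ne0$. Let $g\ne0$ and $C$ be
almost integral series with $C(0)=0$. Put $\Phi(z)=C(y)$ and
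\[
\sum_{m\ge0}a_m\frac{z^m}{m!}=g(y)\,e^{\Phi(z)} .
\]
Suppose that $\Phi'(0)\Phi''(0)\ne0$. Then there is a constant $B$ such
that, for every $k\ge0$, one of the following holds:
\begin{itemize}
\item[(i)] $H_n^{(k)}=0$ for at most $B$ values of $n$;
\item[(ii)] $H_n^{(k)}=0$ for all odd $n$ and for at most $B$ even $n$.
\end{itemize}
In particular, {\rm(i)} holds whenever $a_k\ne0$.
\end{Theorem}

In a counting problem, the condition on $\Phi$ says that there are
components of size $1$ and of size $2$.

\begin{Example}
Conclusion (i) holds for every $k$ when $a_m$ counts any of the following
objects on $m$ labelled points:
\begin{itemize}
\item permutations with cycle lengths, or set partitions with block sizes,
in a given finite set containing $1$ and $2$;
\item actions of a finite group $\Gamma$ having a subgroup of index $2$,
where $\Phi=\sum_{\Gamma'\le\Gamma}z^{[\Gamma:\Gamma']}/[\Gamma:\Gamma']$;
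\item graphs whose components are paths, where $\Phi=z+z^2/(2-2z)$;
\item set partitions with an alternating permutation on each block, where
$\Phi=\tan z+\sec z-1$ is a rational function of $e^{iz}$.
\end{itemize}
Positivity does not account for these examples: permutations with cycles of
length at most $3$ give $1,1,2,6,18,\dots$, so $H_3^{(0)}=-2$. Isolated
zeros do occur: involutions give $1,1,2,4,\dots$, so $H_2^{(1)}=0$.
\end{Example}

\begin{Remark}
Multiplying the exponential generating function by $e^z$ does not change
$H_n^{(0)}$. This shows that (ii) occurs for $ze^{z+z^2/2}$ with $k=0$. It
also shows that the hypothesis $\Phi''(0)\ne0$ cannot be dropped, since
$e^{z+z^3}$ has $H_n^{(0)}=0$ for all $n\equiv2\pmod3$.
\end{Remark}

\subsection{$P$-recursive sequences}

Let $r\ge1$ and $c_0,\dots,c_r\in\Z[x]$. Consider the recurrence
\begin{equation}\label{eq:rec}
c_r(m)a_{m+r}+\dots+c_1(m)a_{m+1}+c_0(m)a_m=0\qquad(m\ge0).
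\end{equation}
Let $A(x)$ be its companion matrix, with ones on the superdiagonal and last
row $-(c_0,\dots,c_{r-1})/c_r$. For a prime $p$, put
\[
M(x)=A(x+p-1)\cdots A(x+1)A(x),\qquad \chi(x,T)=\det\bigl(T-M(x)\bigr).
\]

\begin{Definition}
A prime $p\ge7$ is \emph{good} for \eqref{eq:rec} if, modulo $p$,
\begin{itemize}
\item[(a)] $c_0c_r$ has no root in $\F_p$;
\item[(b)] $\chi(0,T)$ has $r$ distinct roots in $\overline{\F}_p$;
\item[(c)] none of them is a root of $\partial_x\chi(0,T)$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{th:rec}
If \eqref{eq:rec} has a good prime, then the Hankel zeros of every nonzero
solution, over any field of characteristic zero, are uniformly periodic
modulo some $N$.
\end{Theorem}

\begin{Example}
For $a_{m+2}=m^3a_{m+1}+a_m$, multiplying seven matrices gives
$\chi\equiv T^2+xT-1$ modulo $(7,x^2)$. Thus $7$ is good.
\end{Example}

\begin{Theorem}\label{th:dens}
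Fix $r\ge1$, and order the recurrences \eqref{eq:rec} with all
$\deg c_l\le d$ by the largest absolute value of their coefficients. For $d$
large, those without a good prime have upper density at most
$\exp(-cd/\log d)$, where $c>0$ is an absolute constant.
\end{Theorem}

\subsection{$H$-fractions and Pad\'e approximants}

\begin{Corollary}\label{cor:H}
Let $\mathbf a$ be as in Theorem~\ref{th:exp} or Theorem~\ref{th:rec}.
There is a constant $D$ with the following properties.
\begin{itemize}
\item[(1)] For every $k\ge0$, the exponents of the $H$-fraction of
$\sum_ma_{k+m}x^m$ are eventually periodic and less than $D$. In case
{\rm(i)} of Theorem~\ref{th:exp}, at most $B$ of them are nonzero.
\item[(2)] If $P$ and $Q\ne0$ are polynomials with $\deg P\le L$,
$\deg Q\le M$ and $L\ge M-1$, then
$\operatorname{ord}_{x=0}(QF-P)\le L+M+D$.
\end{itemize}
\end{Corollary}

\begin{proof}
The zeros are uniformly periodic modulo some $N$. As $H_0^{(k)}=1$, at most
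$B$ of them are multiples of $N$. So there is no run of $D=N(B+1)$
consecutive zeros, and (1) follows from \eqref{eq:gaps}. If (2) failed, the
reversed coefficient vector of $Q$, padded with zeros, would lie in the
kernel of the Hankel matrices of shift $L-M+1$ and orders $M+1,\dots,M+D$.
\end{proof}

Part (2) is Roth's theorem with $\varepsilon=0$ for these series, uniformly
on half of the Pad\'e table.

\subsection{Outline of the proofs}

Let $p$ be an odd prime and $K$ a finite extension of $\Q_p$, with
$v(p)=1$ and $|\cdot|=p^{-v(\cdot)}$. Put $\rho=p^{-1/(2p-2)}$. Legendre's
formula gives
\begin{equation}\label{eq:fact}
\rho^{2l}\le|l!|\le p(l+1)\rho^{2l}.
\end{equation}
The \emph{Gaussian functional} is defined by
$\cG(\tau^{2l})=(2l)!/(2^ll!)$ and $\cG(\tau^{2l+1})=0$. By
\eqref{eq:fact}, it extends continuously to the power series converging on
$|\tau|\le R$, for any $R>\rho$. One may think of it as supported on the
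disc $|\tau|\le\rho$.

\begin{Definition}\label{def:gauss}
A series $w\in K[[\tau]]$ is \emph{admissible} if it converges on a disc of
radius greater than $\rho$ and has no zero in $\overline K$ of absolute
value $\rho$. A sequence is \emph{of Gaussian type} if
\begin{equation}\label{eq:type}
a_m=\sum_{i=1}^h\cG\bigl(w_i(\tau)(\zeta_i+\eta_i\tau)^m\bigr)
\qquad(m\ge0),
\end{equation}
where $h\ge1$, the $w_i$ are admissible, the $\zeta_i\in K$ are units with
distinct residues, and the $\eta_i\in K$ satisfy
$0<|\eta_1|=\dots=|\eta_h|\le1$. We write
\[
\pi(t)=\prod_{i=1}^h(t-\zeta_i),\qquad \theta_i=\eta_i\pi'(\zeta_i).
\]
\end{Definition}

\begin{Theorem}\label{th:gauss}
Let $\mathbf a$ be of Gaussian type, and let $e\ge1$ be such that every
$(\theta_i/\theta_1)^{2e}$ has residue $1$. Then the Hankel zeros of
$\mathbf a$ are uniformly periodic modulo $2ehp^s$ for some $s$.
\end{Theorem}

To prove this, we translate the equation $H_n^{(k)}=0$ into a gluing problem
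on $h$ annuli, and solve the problem inside each annulus by Hermite
polynomials. After a factorial is removed, the gluing matrices are analytic
in $n$ and $k$. Compactness then reduces the problem to finitely many
analytic equations. The sequences of Theorems~\ref{th:exp}
and~\ref{th:rec} are shown to be of Gaussian type. In the first case this
holds at infinitely many primes, and comparing two of them reduces the
modulus to $2$.

\section{Gluing problems with $p$-adic parameters}\label{sec:glue}

We use the basic theory of $p$-adic analytic functions, as in
\cite[Chapters 2--3]{FP} and \cite[Chapter 6]{Ro}. Fix $R_1<R_2<1$ in
$p^{\Q}$. For $f=\sum f_l\tau^l$, put $\|f\|_R=\sup|f_l|R^l$. Let $\cA$ be
the Banach algebra of Laurent series converging on $R_1\le|\tau|\le R_2$,
with norm $\|f\|=\max(\|f\|_{R_1},\|f\|_{R_2})$. Let $\cD\subset\cA$ be the
subalgebra of power series. We write $f=f_++f_-$, where $f_+\in\cD$ and
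$f_-$ contains only negative powers.

Let $\cT=K\langle\mu,\kappa\rangle$ be the Tate algebra, with its Gauss
norm. Allowing coefficients in $\cT$ gives algebras $\cA_\cT$ and
$\cD_\cT$, whose elements can be specialized at any
$(\mu,\kappa)\in\Z_p^2$.

With $\zeta_i,\eta_i$ as in Definition~\ref{def:gauss}, let $\cE$ be the
ring of analytic functions on
$\{t:|t-\zeta_i|\ge|\eta_i|R_1\text{ for all }i\}$ having at most a pole at
infinity. The polynomial $\pi$ is a unit of $\cE$. For $Z\in\cE$, put
\[
Z^{[i]}(\tau)=Z(\zeta_i+\eta_i\tau)\in\cA .
\]
By the Mittag-Leffler decomposition, $Z$ is uniquely of the form
\begin{equation}\label{eq:ML}
Z(t)=Z_0(t)+\sum_{i=1}^hZ_i\Bigl(\frac{t-\zeta_i}{\eta_i}\Bigr),
\qquad Z_0\in K[t],\quad Z_i=(Z^{[i]})_- ,
\end{equation}
and the polynomial part $Z_0$ and the principal parts $Z_i$ can be
prescribed freely. If $Z_0=0$, then
$\|Z^{[i]}\|\le\max_{l\ge1}\|Z_l\|_{R_1}$.

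\begin{Proposition}\label{pr:glue}
Let $j\ge0$ and $G_1,\dots,G_h\in\mathrm{GL}_2(\cA_\cT)$. Let $\Lambda$ be a
finite set of continuous $\cT$-linear forms on $(\cD_\cT^2)^h$. For
$(\mu,\kappa)\in\Z_p^2$, consider the system
\begin{equation}\label{eq:glue}
\begin{gathered}
\begin{pmatrix}Z^{[i]}\\ \widetilde Z^{[i]}\end{pmatrix}=G_iX_i
\quad(1\le i\le h),\qquad \lambda(X)=0\quad(\lambda\in\Lambda),\\
Z=O(t^{j-1}),\qquad \widetilde Z=O(t^{-j-1})\qquad(t\to\infty),
\end{gathered}
\end{equation}
in the unknowns $Z,\widetilde Z\in\cE$ and
$X=(X_1,\dots,X_h)\in(\cD^2)^h$. There is a constant $B$ such that, for each
$\kappa\in\Z_p$, the system has a nonzero solution either for all
$\mu\in\Z_p$ or for at most $B$ of them.
\end{Proposition}

\begin{proof}
\noindent\textbf{Step 1.} We reduce to finitely many unknowns. In a
solution, $\deg Z_0<j$, the polynomial part of $\widetilde Z$ is zero, and
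the principal parts are the $(G_iX_i)_-$. Thus \eqref{eq:ML} expresses
$(Z,\widetilde Z)^{\mathsf T}$ as a linear function $\mathbf Z(Z_0,X)$.
After this substitution, and after extracting coefficients, \eqref{eq:glue}
is a countable family of continuous linear equations in $(Z_0,X)$, defined
over $\cT$. These equations imply
\[
X=\mathbf K(Z_0,X),\qquad
\mathbf K(Z_0,X)_i:=\bigl(G_i^{-1}\,\mathbf Z(Z_0,X)^{[i]}\bigr)_+ .
\]
The principal parts are controlled by the norm at the smaller radius.
Hence, over $\cT$,
\[
\|\mathbf K(0,X)\|_{R_2}\le c\,\|X\|_{R_1}
\]
for some constant $c$.

Choose $E$ with $c(R_1/R_2)^E<1$. Write $X=X'+X''$, where $X'$ has degree
less than $E$ and $X''$ is divisible by $\tau^E$. Since
$\|X''\|_{R_1}\le(R_1/R_2)^E\|X''\|_{R_2}$, the operator
$X''\mapsto\mathbf K(0,X'')''$ has norm less than $1$. Therefore the equation
\[
X''=\mathbf K(Z_0,X')''+\mathbf K(0,X'')''
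\]
has a unique solution $X''$, given by a geometric series. This solution is
$\cT$-linear in $(Z_0,X')$ and compatible with specialization.

Substituting it into all the equations leaves a linear system over $\cT$
whose unknowns are the finitely many coefficients of $(Z_0,X')$. It has a
nonzero solution at $(\mu,\kappa)$ if and only if all its maximal minors
vanish there. Since $\cT$ is Noetherian, finitely many minors suffice.

\medskip
\noindent\textbf{Step 2.} It remains to show that, for a given nonzero
$f=\sum_lf_l(\kappa)\mu^l\in\cT$, each series $f(\cdot,\kappa)$ is zero or
has a bounded number of zeros in $\Z_p$. The ring $K\langle\kappa\rangle$ is
a principal ideal domain with a multiplicative norm. So $f_l=q\tilde f_l$,
where the $\tilde f_l$ generate the unit ideal and $\|\tilde f_l\|\to0$. A
finite relation $\sum b_l\tilde f_l=1$ bounds $\max_l|\tilde f_l(\kappa)|$
from below, uniformly in $\kappa\in\Z_p$. This maximum is therefore attained
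only at indices $l\le B$, with $B$ independent of $\kappa$. By Strassmann's
theorem, $f(\cdot,\kappa)$ has at most $B$ zeros unless $q(\kappa)=0$, in
which case it vanishes identically.
\end{proof}

\section{A $p$-adic proof of Theorem \ref{th:gauss}}\label{sec:gauss}

Choose $R_0<\rho<R_1<R_2<1$ so that each $w_i$ belongs to $\cD$ and has no
zero in $R_0\le|\tau|\le R_2$. By Weierstrass preparation, $w_i$ is then a
unit of $\cA$. We enlarge $K$ so that it contains the finitely many zeros of
the $w_i$ in $|\tau|<R_0$.

\subsection{The Hermite matrix}

Put $\omega=\sum_{l\ge0}\cG(\tau^l)\tau^{-l-1}\in\cA$. The \emph{Cauchy
transform} of $S\in\cD$ is
\[
\cC S=(\omega S)_-=\sum_{l\ge0}\cG(\tau^lS)\,\tau^{-l-1}.
\]
Let $\He_\nu$ be the monic Hermite polynomials. They satisfy
\begin{equation}\label{eq:herm}
\He_{\nu+1}=\tau\He_\nu-\He_\nu',\qquad
\cG(\He_\nu\,e^{z\tau})=z^\nu e^{z^2/2},
\end{equation}
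the second identity being formal in $z$. We have $\He_\nu=\tau^\nu U_\nu$
and $\cC\He_\nu=\nu!\,\tau^{-\nu-1}V_\nu$, where
\begin{align*}
U_\nu&=\sum_{l\ge0}\frac{\nu(\nu-1)\cdots(\nu-2l+1)}{(-2)^l\,l!}\,
\tau^{-2l},\\
V_\nu&=\sum_{l\ge0}\frac{(\nu+1)(\nu+2)\cdots(\nu+2l)}{2^l\,l!}\,
\tau^{-2l}.
\end{align*}
For even $\nu$ we also have $\He_\nu=\He_\nu(0)I_\nu$, where
$\He_\nu(0)\ne0$ and
\[
I_\nu=\sum_{l\ge0}
\frac{(-2)^l\,\frac\nu2(\frac\nu2-1)\cdots(\frac\nu2-l+1)}{(2l)!}\,\tau^{2l}.
\]
Define
\[
\cY_\nu=\begin{pmatrix}\He_\nu&\He_{\nu+1}\\
\cC\He_\nu&\cC\He_{\nu+1}\end{pmatrix},\qquad
Y_\nu=\begin{pmatrix}U_\nu&\tau U_{\nu+1}\\
\tau^{-1}V_\nu&(\nu+1)\tau^{-2}V_{\nu+1}\end{pmatrix},
\]
so that $\cY_\nu=\operatorname{diag}(\tau^\nu,\nu!\,\tau^{-\nu})\,Y_\nu$.

\begin{Lemma}\label{le:local}
We have $\det Y_\nu=-1$. The vectors $(S,T)^{\mathsf T}$ with $S\in\cD$,
$T\in\cA$ and $T_-=\cC S$ are exactly the vectors $\cY_\nu X$ with
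$X\in\cD^2$.
\end{Lemma}

\begin{proof}
Put $\Omega=\bigl(\begin{smallmatrix}1&0\\ \omega&1\end{smallmatrix}\bigr)$.
The vectors in question form $\Omega\cD^2$. The matrix $\Omega^{-1}\cY_\nu$
has polynomial entries, and its determinant is
$\nu!\det Y_\nu=-\nu!+O(\tau^{-2})$ at infinity. This determinant is
therefore the constant $-\nu!$, and
$\Omega^{-1}\cY_\nu\in\mathrm{GL}_2(\cD)$.
\end{proof}

\begin{Lemma}\label{le:interp}
Let $s$ be large, let $N_0$ be a positive multiple of $2p^s$, and put
$\nu=N_0\mu$ in the above series. Then $Y_\nu\in\mathrm{GL}_2(\cA_\cT)$, and
$I_\nu$ converges on $|\tau|\le R_0$ as a series with coefficients in $\cT$.
\end{Lemma}

\begin{proof}
Put $\epsilon=p^{-s}$. Consider a product of $l$ factors $\nu+i$, or of $l$
factors $\nu/2+i$, where $i$ runs over consecutive integers. As a polynomial
in $\mu$, it has valuation at least
\[
\sum_{b=1}^s\fl{l/p^b}\ge\frac{l(1-\epsilon)}{p-1}-s,
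\]
hence norm at most $p^s\rho^{2l(1-\epsilon)}$. By \eqref{eq:fact}, the
coefficients of $\tau^{-2l}$ in $U_\nu$, $U_{\nu+1}$, $V_\nu$, $V_{\nu+1}$
have norm at most $p^s(\rho^{1-2\epsilon})^{2l}$. The coefficient of
$\tau^{2l}$ in $I_\nu$ has norm at most $p^s(\rho^{1+\epsilon})^{-2l}$. For
large $s$ we have $\rho^{1-2\epsilon}<R_1$ and $R_0<\rho^{1+\epsilon}$,
which gives the convergence. The identity $\det Y_\nu=-1$ holds for all
integers $\mu\ge0$, hence in $\cA_\cT$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gauss}}

Let $q$ be the size of the residue field of $K$. For $s$ large, put
$N_0=2ep^s$ and $N_1=(q-1)p^s$, and write
\[
n=h\nu+j,\qquad \nu=N_0\mu,\qquad k=k'+N_1\kappa,
\]
with $0\le j<hN_0$, $0\le k'<N_1$ and integers $\mu,\kappa\ge0$. There are
finitely many pairs $(j,k')$, so we may fix one. We shall construct a system
\eqref{eq:glue} which has a nonzero solution exactly when $H_n^{(k)}=0$.
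Proposition~\ref{pr:glue} then gives the theorem.

\medskip
\noindent\textbf{Step 1: the data.} Write
$\pi(\zeta_i+\eta_i\tau)=\theta_i\tau\,\pi_i(\tau)$, so that
$\|\pi_i-1\|<1$. Put $W_i=w_i\cdot(\zeta_i+\eta_i\tau)^k$ and
\[
G_i=\begin{pmatrix}W_i^{-1}\pi_i^{-\nu}&0\\
0&\eta_i^{-1}(\theta_i/\theta_1)^{2\nu}\pi_i^{\nu}\end{pmatrix}Y_\nu .
\]
If $u\in\cA$ and $\|u-1\|<1$, then $u^{p^s}\to1$ as $s\to\infty$. For large
$s$, the series $u^{p^s\mu}=\exp(\mu\log u^{p^s})$ is therefore a unit of
$\cA_\cT$, and likewise with $\kappa$ in place of $\mu$. This applies to
$\pi_i$, to $(\theta_i/\theta_1)^{2e}$ and to $(\zeta_i+\eta_i\tau)^{q-1}$.
Together with Lemma~\ref{le:interp}, it shows that
$G_i\in\mathrm{GL}_2(\cA_\cT)$.

For $X_i=(\alpha_i,\beta_i)^{\mathsf T}$, the first entry of $\cY_\nu X_i$
is, by \eqref{eq:herm}, the nonzero constant $\He_\nu(0)$ times
\begin{equation}\label{eq:inner}
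\alpha_iI_\nu+\beta_i(\tau I_\nu-I_\nu').
\end{equation}
For each zero $\xi$ of $w_i$ in $|\tau|<R_0$, of multiplicity $b$, put in
$\Lambda$ the first $b$ Taylor coefficients of \eqref{eq:inner} at $\xi$. By
Lemma~\ref{le:interp}, these are continuous $\cT$-linear forms. They all
vanish if and only if, for each $i$, the first entry of $\cY_\nu X_i$ is
divisible by $W_i$ in $\cD$.

\medskip
\noindent\textbf{Step 2: the equivalence.} For a polynomial
$Q(t)=\sum q_bt^b$, put $S_i=W_iQ^{[i]}$ and
\begin{equation}\label{eq:Psi}
\Psi(t)=\sum_{i=1}^h\eta_i^{-1}(\cC S_i)
\Bigl(\frac{t-\zeta_i}{\eta_i}\Bigr)\in\cE .
\end{equation}
The $i$-th term is $\cG\bigl(S_i(\tau)/(t-\zeta_i-\eta_i\tau)\bigr)$. By
\eqref{eq:type}, the expansion at infinity is
\[
\Psi(t)=\sum_{l\ge0}\Bigl(\sum_bq_b\,a_{k+l+b}\Bigr)t^{-l-1}.
\]
Hence $H_n^{(k)}=0$ if and only if some $Q\ne0$ of degree less than $n$ has
$\Psi=O(t^{-n-1})$. This is also true for $n=0$, where both sides are false.

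Suppose that $Q$ is such a polynomial. By Lemma~\ref{le:local}, there are
$X_i\in\cD^2$ with
\begin{equation}\label{eq:X}
\begin{pmatrix}W_iQ^{[i]}\\ \eta_i\Psi^{[i]}\end{pmatrix}
=\theta_i^{\nu}\,\cY_\nu X_i ,
\end{equation}
and $X$ is annihilated by $\Lambda$. Put
\begin{equation}\label{eq:Z}
Z=Q\,\pi^{-\nu},\qquad
\widetilde Z=\frac{\Psi\,\pi^{\nu}}{\nu!\,\theta_1^{2\nu}} .
\end{equation}
Then \eqref{eq:X} becomes the first equation of \eqref{eq:glue}, and $Z$,
$\widetilde Z$ have the required orders at infinity. We obtain a nonzero
solution.

Conversely, take a nonzero solution of \eqref{eq:glue} and define
$Q,\Psi\in\cE$ by \eqref{eq:Z}. Then \eqref{eq:X} holds, $Q=O(t^{n-1})$ and
$\Psi=O(t^{-n-1})$. The conditions $\Lambda$ give $Q^{[i]}\in\cD$ for all
$i$. By \eqref{eq:ML}, $Q$ is a polynomial of degree less than $n$. By
Lemma~\ref{le:local} and \eqref{eq:ML}, the function $\Psi$ is given by
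\eqref{eq:Psi}. If $Q$ were zero, then $\Psi$ and $X$ would be zero too.
Hence $H_n^{(k)}=0$. \qed

\section{Recognizing sequences of Gaussian type}\label{sec:lemmas}

From now on $p\ge7$, and $O$ denotes the ring of integers of a finite
unramified extension of $\Q_p$.

\subsection{Hermite expansions}

Let $\mathcal B$ be the set of series $u=\sum u_lz^l\in K[[z]]$ with
$v(u_l)\ge-\frac25\fl{l/p}$ for all $l$. It is a ring, and it is closed for
the $z$-adic topology.

\begin{Lemma}\label{le:heat}
For $u\in\mathcal B$, the sum $w=\sum_lu_l\He_l$ converges for the norm
$\|\cdot\|_R$, where $R=p^{-1/(2p)}>\rho$, and
\begin{equation}\label{eq:egf}
\sum_{m\ge0}\cG\bigl(w\cdot(\zeta+\eta\tau)^m\bigr)\frac{z^m}{m!}
=e^{\zeta z+\eta^2z^2/2}\,u(\eta z).
\end{equation}
The series $w$ is admissible in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is unramified and $u_l$ is a unit for some $l<p$;
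\item[(b)] $u_0=1$ and $v(u_l)\ge\frac12$ for all $l\ge1$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $l=m+2i$, the coefficient $[\tau^m]\He_l$ is $\pm l!/(m!\,i!\,2^i)$. Put
$\Delta=\fl{l/p}-\fl{m/p}$, so that $\Delta\ge2\fl{i/p}$. By Legendre's
formula, this coefficient has valuation at least
$\Delta-\fl{i/p}\ge\Delta/2$. Thus
\begin{equation}\label{eq:val}
v\bigl(u_l\,[\tau^m]\He_l\bigr)\ge\tfrac1{10}\fl{l/p}-\tfrac12\fl{m/p}.
\end{equation}
This gives the convergence, and \eqref{eq:egf} follows from
\eqref{eq:herm}. In case (b) we have $\|w-1\|_R<1$, so $w$ has no zero in
$|\tau|\le R$.

Consider case (a), and write $w=\sum w_m\tau^m$. It is enough to show that
$\varphi(m)=v(w_m)+m/(2p-2)$ attains its minimum only once. By
\eqref{eq:val}, the $w_m$ with $m<p$ are integral, and
\[
\sum_{m<p}w_m\tau^m\equiv\sum_{l<p}u_l\He_l\not\equiv0\pmod p .
\]
Let $m_0<p$ be the least index for which $w_{m_0}$ is a unit. Then
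$\varphi(m_0)\le\frac12$. Since valuations in $K$ are integers,
$\varphi(m)>\varphi(m_0)$ for every other $m<p$. For $m\ge p$, the inequality
\eqref{eq:val} gives $v(w_m)+\frac12\fl{m/p}>0$. The left side lies in
$\frac12\Z\cup\{\infty\}$, so it is at least $\frac12$. As
$m/(2p-2)>\frac12\fl{m/p}$, we get $\varphi(m)>\frac12$.
\end{proof}

\subsection{First-order equations}

We recall Jacobson's formula. If $\partial$ is a derivation of a commutative
ring of characteristic $p$ and $b$ is an element of that ring, then
\begin{equation}\label{eq:jac}
(\partial+b)^p=\partial^p+b^p+\partial^{p-1}(b).
\end{equation}
For $b=\sum_{l\ge1}b_lz^{l-1}\in O[[z]]$, it shows that $(d/dz+b)^p$ acts
modulo $p$ as multiplication by
\begin{equation}\label{eq:psi}
\psi=\psi_0+\psi_1z^p+O(z^{2p}),\qquad
\psi_0=b_1^p-b_p,\quad \psi_1=b_2^p-b_{2p}.
\end{equation}

\begin{Lemma}\label{le:first}
Let $b,\gamma\in O[[z]]$. Suppose that $\psi_1$ is a unit and that
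$\gamma\notin(p,z^p)$. Then $\gamma\exp\int_0^zb$ equals the left side of
\eqref{eq:egf} for some admissible $w$, some unit $\eta$, and some
$\zeta\in O$ with $\zeta^p\equiv\psi_0\pmod p$.
\end{Lemma}

\begin{proof}
The Artin--Hasse series $E(z)=\exp\sum_{i\ge0}z^{p^i}/p^i$ has coefficients
in $\Z_p$ \cite[Chapter 7]{Ro}. Choose $\alpha,\beta\in O$ with
$\alpha^p\equiv b_p$ and $2\beta^p\equiv b_{2p}$ modulo $p$. Put
$\zeta=b_1-\alpha$ and $\sigma=b_2-2\beta$. Then $\zeta^p\equiv\psi_0$,
$\sigma^p\equiv\psi_1$, and
\[
\gamma\exp\int_0^zb=e^{\zeta z+\sigma z^2/2}\,\tilde u(z),\qquad
\tilde u=\gamma\,E(\alpha z)E(\beta z^2)\prod_{l\ge3}\exp(d_lz^l),
\]
where $ld_l\in O$ for all $l$, and $d_p,d_{2p}\in O$.

We claim that each $\exp(d_lz^l)$ lies in $\mathcal B$. If $d_l\in O$, this
follows from
\[
v(i!)\le\tfrac76\fl{i/p}\le\tfrac25\fl{li/p}\qquad(l\ge3).
\]
Otherwise $p\mid l$ and $l\ge3p$. Then $v(l)+\frac16\le\frac25\,l/p$: for
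$v(l)=1$ use $\frac76<\frac65$, and for $v(l)\ge2$ use $l/p\ge7^{v(l)-1}$.
Since $v(i!)\le i/6$, we get $v(d_l^i/i!)\ge-\frac25\,li/p$, as claimed.

So $\tilde u\in\mathcal B$. Modulo $z^p$ it is $\gamma$ times a unit of
$O[z]/(z^p)$, so one of its first $p$ coefficients is a unit. The unit
$\sigma$ has a square root $\eta$ in an unramified extension. Now apply
Lemma~\ref{le:heat}(a) to $u(z)=\tilde u(z/\eta)$.
\end{proof}

\subsection{A splitting lemma}

\begin{Lemma}\label{le:split}
Let $\cR$ be a finite product of power series rings in one variable over
$O$, with Jacobson radical $J$. Let $\cM$ be a free $\cR$-module of rank
$h$, with the $J$-adic topology. Let $\nabla$ be a continuous $O$-linear
endomorphism of $\cM$ such that $\nabla^{p^s}$ is $\cR$-linear modulo $p^s$
for every $s\ge1$. Suppose that the characteristic polynomial of $\nabla^p$
on the $\cR/J$-module $\cM/J\cM$ is $\prod_i(T-\lambda_i)$, where
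$\lambda_1,\dots,\lambda_h\in O$ are distinct modulo $p$.

Then $\cM=\bigoplus_i\cM_i$, where $\cM_i$ is a $\nabla$-stable free
$\cR$-module of rank one and $\nabla^p=\lambda_i$ on $\cM_i/J\cM_i$.
\end{Lemma}

\begin{proof}
The residual eigenvalues $\lambda_i^{p^{s-1}}$ of $\nabla^{p^s}$ are
distinct. By Hensel's lemma, $\cM/p^s\cM$ is the direct sum of $h$
eigenmodules of $\nabla^{p^s}$, each free of rank one. The polynomials
$(T^p-\lambda_i)^{p^{s-1}}$ and $T^{p^s}-\lambda_i^{p^{s-1}}$ agree modulo
$p$, so their $p^s$-th powers agree modulo $p^s$. The $i$-th eigenmodule is
therefore the set of $f\in\cM/p^s\cM$ such that
$(\nabla^p-\lambda_i)^lf\to0$ as $l\to\infty$. This description shows that
the eigenmodules are $\nabla$-stable, and compatible as $s$ varies. Take the
inverse limit.
\end{proof}

\section{Application: the exponential formula}\label{sec:exp}

We prove Theorem~\ref{th:exp}. Rescaling $z$ multiplies each determinant by
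a nonzero constant, so we may assume $\theta=1$.

We use Cassels' embedding theorem \cite{Ca}: given finitely many nonzero
elements of a finitely generated field of characteristic zero, there are
infinitely many $p$ for which the field embeds in $\Q_p$ with these elements
mapped to units. Let $m_0$ be the order of $g$ at $0$. For infinitely many
primes $p>\max(m_0,5)$ we may thus assume that
\[
g,C\in\Z_p[[y]],\qquad
\Phi'(0),\ \Phi''(0),\ a_{m_0}\in\Z_p^\times .
\]
We show that, for each such prime, the Hankel zeros are uniformly periodic
modulo twice a power of $p$.

\subsection{The case $y=z$}

Apply Lemma~\ref{le:first} with $b=C'$ and $\gamma=g$. Here
$b_p\equiv b_{2p}\equiv0$, so $\psi_0\equiv\Phi'(0)$ and
$\psi_1\equiv\Phi''(0)$ are units. The sequence is of Gaussian type with
$h=1$, and Theorem~\ref{th:gauss} applies with $e=1$.

\subsection{The case $y=e^z-1$}

Let $O$ have residue field $\F_{p^p}$. Put $x=(1+y)^p-1$, $\cR=O[[x]]$ and
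$\cM=O[[y]]$. By Weierstrass division, $\cM$ is free of rank $p$ over $\cR$.
Define
\[
\partial=(1+y)\frac d{dy},\qquad \nabla=\partial+\partial(C),\qquad
\delta=p(1+x)\frac d{dx}.
\]
Since $\partial=d/dz$, we have $a_m=(\nabla^mg)(0)$. Moreover
$\nabla(\phi f)=\delta(\phi)f+\phi\nabla f$ for $\phi\in\cR$ and $f\in\cM$.
So $\nabla$ is $\cR$-linear modulo $p$, and by Leibniz' rule $\nabla^{p^s}$
is $\cR$-linear modulo $p^s$.

Modulo $p$ we have $\partial^p=\partial$ and $x=y^p$. Formula
\eqref{eq:jac} gives
\begin{equation}\label{eq:AS}
\nabla^p-\nabla\equiv\partial(C)^p\equiv\Phi'(0)+\Phi''(0)x+O(x^2)
\pmod p .
\end{equation}
The polynomial $T^p-T-\Phi'(0)$ is irreducible over $\F_p$ and annihilates
$\nabla$ on the $p$-dimensional space $\F_p[y]/(y^p)$. It is therefore the
characteristic polynomial of $\nabla$ there. Its roots are distinct and
nonzero, so Lemma~\ref{le:split} applies with $h=p$.

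Write $g=\sum g_i$ with $g_i\in\cM_i$, and let $\bar\zeta_i$ be the root by
which $\nabla$ acts on $\cM_i/J\cM_i$. Then
$a_m\equiv\sum_ig_i(0)\bar\zeta_i^{\,m}$ modulo $p$. The residues of the
$a_m$ lie in $\F_p$ and are not all zero, and Frobenius permutes the
$\bar\zeta_i$ transitively. Hence all the $g_i(0)$ are units. In particular
$g_i$ generates $\cM_i$, and $\nabla g_i=b_i(x)g_i$ for some $b_i\in\cR$. By
\eqref{eq:AS},
\begin{equation}\label{eq:var}
b_i'(0)\equiv-\Phi''(0)\pmod p .
\end{equation}

The substitution $x=e^{pz}-1$ turns $\delta$ into $d/dz$. Write
$b_i(e^t-1)=\sum_l\beta_{i,l}t^l/l!$, with $\beta_{i,l}\in O$. Then
\[
\sum_{m\ge0}(\nabla^mg_i)(0)\frac{z^m}{m!}
=g_i(0)\exp\sum_{l\ge1}\beta_{i,l-1}\,p^{l-1}\frac{z^l}{l!}.
\]
Put $\zeta_i=b_i(0)$ and $\eta_i^2=pb_i'(0)$, so that $v(\eta_i)=\frac12$.
The right side is $g_i(0)e^{\zeta_iz+\eta_i^2z^2/2}u(\eta_iz)$, where
$\log u$ has only terms of degree $l\ge3$, with valuation at least
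$l/2-1-v(l!)\ge\frac12$. As $\frac12>1/(p-1)$, the series $u$ satisfies
Lemma~\ref{le:heat}(b). Thus $\mathbf a$ is of Gaussian type with $h=p$.

Finally, $\pi(t)\equiv t^p-t-\Phi'(0)$, so $\pi'(\zeta_i)\equiv-1$. By
\eqref{eq:var}, all the $\theta_i^2/p$ have the same residue.
Theorem~\ref{th:gauss} again applies with $e=1$.

\subsection{Completion of the proof}

Take two such primes $p\ne p'$, with moduli $N=2p^s$ and $N'=2p'^{\,s'}$,
and fix $k$. Suppose that $H_n^{(k)}$ vanishes on a whole class modulo $N$.
This class meets each class modulo $N'$ of the same parity in an infinite
set. So $H_n^{(k)}$ vanishes for all $n\ge0$ of that parity, which must be
odd because $H_0^{(k)}=1$. Every other class modulo $N$ contains a number of
zeros bounded independently of $k$. Hence (i) or (ii) holds, and (ii)
implies $a_k=H_1^{(k)}=0$. \qed

\section{Application: $P$-recursive sequences}\label{sec:rec}

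\subsection{Proof of Theorem \ref{th:rec}}

Let $p$ be good. Choose $O$ whose residue field contains the roots
$\lambda_1,\dots,\lambda_r$ of $\chi(0,T)$ modulo $p$. They are nonzero by
condition (a). The field generated by $a_0,\dots,a_{r-1}$ is finitely
generated, so we may embed it in a finite extension $K$ of $\Q_p$ containing
$O$. We show that $\mathbf a$ is of Gaussian type.

\medskip
\noindent\textbf{Step 1: splitting the recurrence.} Let
$\cR=\prod_{j=0}^{p-1}O[[x-j]]$ be the completion of $O[x]$ at
$J=(p,x^p-x)$. The shift $x\mapsto x+1$ extends to an automorphism of
$\cR$, and $c_0,c_r$ are units of $\cR$. Let $\cM$ be the free $\cR$-module
with basis $\mathbf e=(e_0,\dots,e_{r-1})^{\mathsf T}$. Define an additive
bijection $\nabla$ of $\cM$ by
\[
\nabla\mathbf e=A(x)\mathbf e,\qquad
\nabla\bigl(\phi(x)f\bigr)=\phi(x+1)\nabla f .
\]
Let $\varepsilon:\cM\to K$ be given by
$\varepsilon(\sum\phi_le_l)=\sum\phi_l(0)a_l$. Then
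$a_m=\varepsilon(\nabla^me_0)$ for all $m$.

The map $\nabla^{p^s}$ is $\cR$-linear modulo $p^s$, and
$\nabla^p\mathbf e=M(x)\mathbf e$. Modulo $p$, the product $M(x+1)$ is a
cyclic permutation of $M(x)$, so $\chi(x+1,T)\equiv\chi(x,T)$. Expanding at
each $x=j$ gives
\begin{equation}\label{eq:chi}
\chi(x,T)\equiv\chi(0,T)-(x^p-x)\,\partial_x\chi(0,T)
\pmod{(p,(x^p-x)^2)}.
\end{equation}
By condition (b), Lemma~\ref{le:split} yields $\cM=\bigoplus_{i=1}^r\cM_i$.

\medskip
\noindent\textbf{Step 2: passing to differential equations.} Let $z$ be the
operator $x\nabla^{-1}$ on $\cM_i$. It is injective, and
\begin{equation}\label{eq:weyl}
\nabla z-z\nabla=1,\qquad
z^p\nabla^p=x(x-1)\cdots(x-p+1)\equiv x^p-x\pmod p .
\end{equation}
Thus $(p,z^p)\cM_i=J\cM_i$, and $\cM_i$ is a module over $O[[z]]$. Also
$\cM_i/z\cM_i=\cM_i/x\cM_i\cong O$. By completeness and the injectivity of
$z$, any lift $f_i$ of a generator of this quotient is a basis of $\cM_i$
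over $O[[z]]$.

Write $\nabla f_i=b(z)f_i$, and let $\gamma(z)f_i$ be the component of $e_0$
in $\cM_i$. By \eqref{eq:weyl}, $\nabla$ acts in this basis as $d/dz+b$.
Since $\varepsilon$ vanishes on $z\cM_i$,
\begin{equation}\label{eq:comp}
\sum_{m\ge0}\varepsilon\bigl(\nabla^m(\gamma f_i)\bigr)\frac{z^m}{m!}
=\varepsilon(f_i)\,\gamma(z)\exp\int_0^zb .
\end{equation}

\medskip
\noindent\textbf{Step 3: checking Lemma~\ref{le:first}.} The elements
$\nabla^le_0$ generate $\cM$ over $\cR$, while $J\cM_i$ is a proper
$\nabla$-stable submodule of $\cM_i$. Hence $\gamma\notin(p,z^p)$.

Modulo $p$, the operator $\nabla^p$ acts on $\cM_i$ as the series $\psi$ of
\eqref{eq:psi}, with $\psi_0\equiv\lambda_i$. The Cayley--Hamilton theorem,
together with \eqref{eq:chi} and \eqref{eq:weyl}, gives
\[
\chi(0,\psi)\equiv z^p\,\psi\;\partial_x\chi(0,\psi)\pmod{(p,z^{2p})}.
\]
Comparing the coefficients of $z^p$, we find
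\[
\partial_T\chi(0,\lambda_i)\,\psi_1\equiv
\lambda_i\,\partial_x\chi(0,\lambda_i)\pmod p .
\]
By condition (c), $\psi_1$ is a unit.

Lemma~\ref{le:first} now applies to each series \eqref{eq:comp}. It gives
units $\eta_i$, and elements $\zeta_i$ with $\zeta_i^p\equiv\lambda_i$,
which are therefore units with distinct residues. Discard the indices with
$\varepsilon(f_i)=0$. At least one index remains, since $\mathbf a\ne0$.
Summing over $i$ gives \eqref{eq:type}, and Theorem~\ref{th:gauss} completes
the proof. \qed

\subsection{Proof of Theorem \ref{th:dens}}

Let $\max(7,r)\le p\le d/2$, and choose the coefficients of the $c_l$
uniformly modulo $p$. By Hermite interpolation, the values $c_l(j)$ and
$c_l'(j)$, for $j\in\F_p$, are independent and uniform. Condition (a) has
probability $(1-1/p)^{2p}>1/9$, and we condition on it. The last rows of the
$A(j)$ and of the derivatives $A'(j)$ are then independent and uniform,
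except that the last row of each $A(j)$ has a nonzero first entry.

Fix $A(r),\dots,A(p-1)$. Products of $r$ companion matrices are Zariski
dense among $r\times r$ matrices. Indeed, each factor appends an arbitrary
linear combination of the $r$ preceding rows, and in general position these
rows form a basis. The discriminant of $\chi(0,T)$ is therefore a nonzero
polynomial in the last rows of $A(0),\dots,A(r-1)$, of degree bounded in
terms of $r$. So (b) fails with probability $O_r(1/p)$.

Now fix all the $A(j)$ so that (b) holds. Let $\lambda$ be an eigenvalue of
$M(0)$, with left and right eigenvectors $\ell$ and $\xi$. Then
$\partial_x\chi(0,\lambda)$ is a nonzero multiple of
\begin{equation}\label{eq:der}
\ell M'(0)\xi=\sum_{j=0}^{p-1}\ell_jA'(j)\xi_j ,
\end{equation}
where $\ell_j=\ell A(p-1)\cdots A(j+1)$ and $\xi_j=A(j-1)\cdots A(0)\xi$ are
nonzero. If the last entry of $\ell_j$ is zero, then $\ell_{j-1}$ is
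$\ell_j$ shifted one place to the right. Since $p\ge r$, some $\ell_j$ has a
nonzero last entry. Thus \eqref{eq:der} is a nonzero linear form in the
random entries of the $A'(j)$, and it vanishes with probability at most
$1/p$. So (c) fails with probability at most $r/p$.

Consequently there is $p_0=p_0(r)$ such that each prime in $[p_0,d/2]$ is
good with probability at least $1/10$. These events are independent by the
Chinese remainder theorem. For large $d$ there are at least $d/(3\log d)$
such primes, and the theorem follows. \qed

\section{Concluding remarks}\label{sec:rem}

\subsection*{Skolem's method}
Counting zeros by $p$-adic interpolation on residue classes is Skolem's
idea, and the use of an embedding into $\Q_p$ goes back to Lech. Bell,
Burris and Yeats \cite{BBY} applied the method to the terms of $P$-recursive
sequences, under hypotheses that ensure condition (a). In our notation their
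result concerns $n=1$ with $k$ varying. Zannier \cite{Za} applied it in a
generalized Jacobian, with $n$ varying. In both works the iteration takes
place in a space of fixed dimension. Here the size of the matrix grows, and
Proposition~\ref{pr:glue} supplies the reduction to finite dimension.

\subsection*{Riemann--Hilbert problems and $p$-curvature}
The matrix $\cY_\nu$, made of orthogonal polynomials and their Cauchy
transforms, is that of Fokas, Its and Kitaev \cite{FIK}. Using it as a local
model follows the practice of the Deift--Zhou method in complex asymptotics.
The compactness argument of Section~\ref{sec:glue} is of the kind developed
by Dwork and Serre \cite{Se}. The matrix $M(x)$ is the $p$-curvature of the
recurrence \cite{PS}, and the use of the Artin--Hasse series in
Lemma~\ref{le:first} is standard for $p$-adic equations of rank one.

\subsection*{Limits of the method}
We have not proved periodicity for all $P$-recursive sequences. A recurrence
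whose leading coefficient has an integer root has no good prime. This is the
usual situation for the coefficients of algebraic series, so Zannier's
question is not answered here. Also, as in the classical
Skolem--Mahler--Lech theorem, the proofs bound the number of isolated zeros
but not their position.

\begin{thebibliography}{99}

\bibitem{AY} A. I. Aptekarev and M. L. Yattselev, The Gonchar--Chudnovskies
conjecture and a functional analogue of the Thue--Siegel--Roth theorem,
\emph{Trans. Moscow Math. Soc.} (2022), 251--268.

\bibitem{BBY} J. P. Bell, S. N. Burris and K. Yeats, On the set of zero
coefficients of a function satisfying a linear differential equation,
\emph{Math. Proc. Cambridge Philos. Soc.} 153 (2012), 235--247.

\bibitem{Ca} J. W. S. Cassels, An embedding theorem for fields,
\emph{Bull. Austral. Math. Soc.} 14 (1976), 193--198.

\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky, Rational approximations
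to solutions of linear differential equations,
\emph{Proc. Natl. Acad. Sci. USA} 80 (1983), 5158--5162.

\bibitem{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy
approach to matrix models in 2D quantum gravity,
\emph{Comm. Math. Phys.} 147 (1992), 395--430.

\bibitem{FP} J. Fresnel and M. van der Put, \emph{Rigid Analytic Geometry
and Its Applications}, Birkh\"auser, 2004.

\bibitem{Han} G.-N. Han, Hankel continued fraction and its applications,
\emph{Adv. Math.} 303 (2016), 295--321.

\bibitem{HY} G.-N. Han and L. Yang, Shifted Hankel determinants via Hankel
continued fractions, arXiv:2611.21968 (2026).

\bibitem{Kr} C. Krattenthaler, Advanced determinant calculus: a complement,
\emph{Linear Algebra Appl.} 411 (2005), 68--166.

\bibitem{Os} C. F. Osgood, Sometimes effective
Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better,
\emph{J. Number Theory} 21 (1985), 347--389.

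\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of
Difference Equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{Ro} A. M. Robert, \emph{A Course in $p$-adic Analysis},
Grad. Texts in Math. 198, Springer, 2000.

\bibitem{Se} J.-P. Serre, Endomorphismes compl\`etement continus des espaces
de Banach $p$-adiques, \emph{Publ. Math. IH\'ES} 12 (1962), 69--85.

\bibitem{Za} U. Zannier, Hyperelliptic continued fractions and generalized
Jacobians, \emph{Amer. J. Math.} 141 (2019), 1--40.

\end{thebibliography}
\end{document}
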